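\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsfonts,amsmath}
\usepackage[hmargin=3cm,vmargin=3.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\kk{\mathbf{k}}
\def\Z{\mathbb Z}
\def\ove{\overline{e}}
\def\Free{\mathrm{Fr}}

\title[Rational topological theories in two dimensions]{Rational topological theories in two dimensions via a null vector of least degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of Khovanov's two theorems on the state space of a circle in the two-dimensional universal construction. The first extends Kronecker's criterion: over a field, finite dimensionality of this space is equivalent to rationality of the generating function and to the vanishing of Hankel determinants. Its one difficult implication is proved by taking a null vector of least degree and evaluating a product of two polynomials in two ways. No determinant identities, nonvanishing minors or rational approximants are needed. The second theorem gives the state space for a generic rational function. There a specialization to a matrix of zeros and ones takes the place of supersymmetric Schur functions.
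\end{abstract}

\maketitle
\tableofcontents

\section{Universal construction for surfaces}\label{sec_setup}

Fix a commutative ring $R$ and a power series
\[
Z(T)=\sum_{g\ge 0}\alpha_gT^g, \qquad \alpha_g\in R .
\]
Assign to a closed oriented surface $S$ the product $\alpha(S)$ of the elements $\alpha_g$, with one factor for each connected component, where $g$ is the genus of that component. Let $\Free(\ell)$ be the free $R$-module on compact oriented surfaces bounded by $\ell$ given circles, taken up to diffeomorphism rel boundary. Gluing two such surfaces and applying $\alpha$ defines a symmetric bilinear form on $\Free(\ell)$. The \emph{state space} $A(\ell)$ is the quotient of $\Free(\ell)$ by the kernel of this form. The pair of pants makes $A=A(1)$ a commutative $R$-algebra.

This is the universal construction of Blanchet, Habegger, Masbaum and Vogel~\cite{BHMV}, in the two-dimensional setting studied by Khovanov~\cite{Kh}. He proves two theorems about $A$. The first \cite[Theorem 2.3]{Kh} characterizes, over a field, the theories with $\dim A<\infty$. The second \cite[Theorem 2.6]{Kh} determines $A$ when $Z(T)$ is a quotient of two generic polynomials. These results are the starting point for the generalized Deligne categories of~\cite{KS,KOK}.

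\vspace{0.07in}

The difficulty in the first theorem is to show that $Z(T)$ is rational when the Hankel determinants $\det(\alpha_{m+i+j})_{0\le i,j\le N}$ of one fixed size vanish for all large $m$. This criterion belongs to Kronecker~\cite{Kr} and Borel~\cite{Bo} and was used by Dwork~\cite{Dw}. In~\cite{Kh} it is quoted from Koblitz~\cite[Chapter V.5, Lemma 5]{Kb}. Each of the singular matrices gives a linear recurrence valid on a short interval, and one has to find a single recurrence that never breaks down.

The textbook proof minimizes the size $N$. It shows, by row operations or by the Desnanot--Jacobi identity, that the determinants of the next smaller size are eventually all nonzero. It then uses these nonzero minors to carry a recurrence from each matrix to the next. Another classical route goes through the Pad\'e table, for which see~\cite{Gr}. There one builds a rational approximant to $Z(T)$ from each null vector, proves that consecutive approximants agree by comparing a degree with an order of vanishing, and passes to the limit.

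In this note we keep $N$ as given and minimize the \emph{degree of the null vector}, over all the matrices at once. The recurrence so chosen persists for a one-line reason, formula~(\ref{eq_key}) below. The computation in that line is the interchange of two summations that Massey~\cite[Theorem 1]{Ma} used to bound the length of a shift register. Relations of least degree are also a standard tool for a single finite sequence, see Elkies~\cite{El}. Our contribution is to observe that the global choice of least degree makes Massey's computation apply at every step, so that nothing else is required. We do not know an earlier proof of the criterion in this form, although for so old a result one cannot be ruled out.

\vspace{0.07in}

The difficulty in the second theorem is to show that one Hankel determinant is nonzero. In~\cite{Kh} it is identified with a supersymmetric Schur function by the Jacobi--Trudi formula and then evaluated by the factorization formula of Berele and Regev~\cite{BR}. Its nonvanishing can also be deduced from coprimality of the numerator and denominator over a field of fractions, using divisibility in a polynomial ring~\cite[Section 8.3]{Fh}, Bezoutians~\cite[Section 3]{GGR}, or continued fractions~\cite[Section 3.1]{LXZ}. We check it instead at one value of the parameters, where the determinant is visibly $\pm1$.

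The two theorems appear below in full as Theorems~\ref{thm_field} and~\ref{thm_generic}. Besides the classification of surfaces and elementary algebra, the proofs use only the fundamental theorem on symmetric polynomials, and that only to describe the ground ring in the second theorem.

\section{State spaces of rational theories}

\subsection{State space of a circle and Hankel matrices}
\quad
\vspace{0.07in}

Define an $R$-linear map $\epsilon:R[x]\to R$ by $\epsilon(x^g)=\alpha_g$. A surface bounded by one circle is the disjoint union of a closed surface $S$ and a connected surface of some genus $g$ with that boundary. Sending it to $\alpha(S)x^g$ gives a surjection $\Free(1)\to R[x]$. Genera add under gluing, so the form on $\Free(1)$ is the pullback of the form $(f,h)=\epsilon(fh)$, and the pair of pants induces multiplication of polynomials. Therefore
\begin{equation}\label{eq_A}
A\cong R[x]/I,\qquad I=\{f\in R[x]\ :\ \epsilon(x^jf)=0\ \text{ for all } j\ge 0\}.
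\end{equation}

For $m,n\ge 0$ let $H_{m,n}=(\alpha_{m+i+j})_{0\le i,j\le n}$. We identify a polynomial $f=f_0+f_1x+\dots+f_nx^n$ of degree at most $n$ with its column of coefficients. Since $\epsilon(x^mf)=\sum_i f_i\alpha_{m+i}$, we have
\begin{equation}\label{eq_kernel}
H_{m,n}f=0\quad\Longleftrightarrow\quad \epsilon(x^jf)=0\ \text{ for } m\le j\le m+n,
\end{equation}
and
\begin{equation}\label{eq_coeff}
\epsilon(x^mf)=\text{the coefficient of $T^{m+n}$ in }\ T^nf(1/T)\,Z(T).
\end{equation}

\subsection{Theories of finite rank over a field}
\quad
\vspace{0.07in}

In this subsection $R=\kk$ is an arbitrary field.

\begin{theorem}\label{thm_field}
Each of these five conditions implies the other four.
\begin{enumerate}
\item The series $Z(T)$ is the expansion of a rational function.
\item For some $q_0,\dots,q_N\in\kk$ with $q_N\ne0$, the relation $\sum_{i=0}^Nq_i\alpha_{m+i}=0$ holds for all large $m$.
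\item For some $M$ and $N$, the matrix $H_{m,N}$ is singular whenever $m>M$.
\item For some $M$ and $N$, the matrix $H_{m,n}$ is singular whenever $m>M$ and $n>N$.
\item The state space $A$ has finite dimension over $\kk$.
\end{enumerate}
\end{theorem}

\emph{Proof:} Condition (2) says that some nonzero polynomial $q$ has $\epsilon(x^mq)=0$ for all large $m$. By formula~(\ref{eq_coeff}), this holds exactly when some nonzero polynomial multiplies $Z(T)$ into a polynomial, which is condition (1).

If condition (2) holds, then $x^mq\in I$ for large $m$. So $I\ne0$, which is condition (5). A nonzero $f\in I$ is a null vector of every $H_{m,n}$ with $n\ge\deg f$, by~(\ref{eq_kernel}), so condition (5) implies condition (4). The latter clearly implies condition (3).

\vspace{0.05in}

It remains to show that condition (3) implies condition (2). Among the nonzero null vectors of all the matrices $H_{m,N}$ with $m>M$, choose a polynomial $p$ of least degree. We claim that if $m>M$ and $H_{m,N}\,p=0$, then $H_{m+1,N}\,p=0$. By induction this gives $\epsilon(x^jp)=0$ for all large $j$, as required.

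Put $t=m+N+1$. By~(\ref{eq_kernel}), we only need to show that $\epsilon(x^tp)=0$. Take a monic null vector $q$ of $H_{m+1,N}$ and let $d=\deg q$. Since $\deg p\le d\le N$, both $x^{t-d}p$ and $x^{t-d}q$ are linear combinations of $x^{m+1},\dots,x^t$. Again by~(\ref{eq_kernel}), all of these monomials are orthogonal to $q$, and all except possibly $x^t$ are orthogonal to $p$. The coefficient of $x^t$ in $x^{t-d}q$ is $1$, so
\begin{equation}\label{eq_key}
0=\epsilon(x^{t-d}p\cdot q)=\epsilon(x^{t-d}q\cdot p)=\epsilon(x^tp).
\end{equation}
$\square$

\vspace{0.1in}

\emph{Remark:} In terms of surfaces, the middle equality in~(\ref{eq_key}) slides $t-d$ handles across the gluing circle. The inequality $\deg p\le\deg q$ cannot be dropped from this step. For a sequence beginning $1,0,0,1$, the kernel of $H_{0,1}$ is spanned by $x$, while that of $H_{1,1}$ is spanned by $1$.

\vspace{0.07in}

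\emph{Remark:} The same argument proves the other classical form of Kronecker's criterion, in which $H_{0,n}$ is assumed singular for all $n>N$. Choose $p$ of least degree among the nonzero null vectors of these matrices. If $n>N$ and $H_{0,n}\,p=0$, put $t=n+1$ and take a monic null vector $q$ of $H_{0,t}$, of degree $d$. Then $x^{t-d}p$ and $x^{t-d}q$ are combinations of $1,\dots,x^t$, and~(\ref{eq_key}) gives $H_{0,t}\,p=0$. Hence $p\in I$.

\vspace{0.07in}

For completeness we recall how the classification extends to several circles, following \cite[Proposition 2.9]{Kh} and~\cite{KS}.

\begin{corollary}
Let $\ell\ge1$. Then $A(\ell)$ has finite dimension if and only if $Z(T)$ is rational.
\end{corollary}

\emph{Proof:} If $Z(T)$ is rational, choose a monic $f=\sum f_ix^i$ in $I$. Let $S_i$ be obtained from a surface $S$ by adding $i$ handles to one fixed component. The pairing of $S_i$ with any surface has the form $c\,\alpha_{g+i}$, where $c$ and $g$ do not depend on $i$. Thus $\sum f_iS_i=0$ in $A(\ell)$. It follows that $A(\ell)$ is spanned by the finitely many surfaces whose components all have nonempty boundary and genus less than $\deg f$.

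Conversely, connected surfaces of genera $i$ and $j$ bounded by $\ell$ circles pair to $\alpha_{i+j+\ell-1}$. A linear dependence among such surfaces in $A(\ell)$ therefore gives condition (2). $\square$

\subsection{The generic rational theory \texorpdfstring{$\alpha_{M,N}$}{alpha(M,N)}}
\quad
\vspace{0.07in}

Now let $\kk$ be a field or $\Z$, and fix $M,N\ge0$. Let $R_{M,N}$ be the ring of polynomials over $\kk$ that are symmetric separately in $\beta_1,\dots,\beta_N$ and in $\gamma_1,\dots,\gamma_M$. By the fundamental theorem on symmetric polynomials, it is the polynomial ring
\[
R_{M,N}=\kk[e_1,\dots,e_N,\ove_1,\dots,\ove_M]
\]
on the elementary symmetric functions $e_i$ of the $\beta$'s and $\ove_j$ of the $\gamma$'s. The theory $\alpha_{M,N}$, called \emph{semi-universal} in~\cite{Kh}, has this ground ring and the generating function $Z(T)=P(T)/Q(T)$, where
\begin{align*}
P(T)&=\prod_{i=1}^N(1+\beta_iT)=1+e_1T+\dots+e_NT^N,\\
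Q(T)&=\prod_{j=1}^M(1-\gamma_jT)=1-\ove_1T+\dots+(-1)^M\ove_MT^M .
\end{align*}
Set $K=\max(N+1,M)$ and $r(x)=x^KQ(1/x)$, a monic polynomial of degree $K$.

\begin{prop}\label{prop_det}
The determinant of $H_{0,K-1}$ is a nonzero element of $R_{M,N}$.
\end{prop}

\emph{Proof:} We may substitute any elements of $\kk$ for the variables $e_i$ and $\ove_j$. If $K=M$, specialize $P$ to $1$ and $Q$ to $1-T^M$. Then $Z=1+T^M+T^{2M}+\cdots$, and $H_{0,K-1}$ becomes a permutation matrix, with ones where $M$ divides $i+j$. Otherwise $K=N+1$, and we specialize $P$ to $1+T+\dots+T^N$ and $Q$ to $1$. Then $H_{0,K-1}$ has ones on the antidiagonal and zeros below it. In both cases the determinant specializes to $\pm1$. $\square$

\begin{theorem}\label{thm_generic}
In the theory $\alpha_{M,N}$ the state space of a circle is the algebra
\[
A\cong R_{M,N}[x]\big/\big(x^{K-M}(x^M-\ove_1x^{M-1}+\dots+(-1)^M\ove_M)\big).
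\]
In particular, $A$ is free over $R_{M,N}$, and $1,x,\dots,x^{K-1}$ is a basis.
\end{theorem}

\emph{Proof:} By~(\ref{eq_A}), we must show that $I=(r)$. By~(\ref{eq_coeff}), $\epsilon(x^mr)$ is the coefficient of $T^{m+K}$ in $QZ=P$. It vanishes for all $m\ge 0$ because $K>N$, so $r\in I$. Given any $f\in I$, its remainder modulo the monic polynomial $r$ lies in $I$ and has degree less than $K$. By~(\ref{eq_kernel}) this remainder is a null vector of $H_{0,K-1}$. Since $R_{M,N}$ is an integral domain, Proposition~\ref{prop_det} forces it to be zero. $\square$

\vspace{0.1in}

\emph{Remark:} The inclusion $r\in I$ is the same calculation as in \cite[Section 2.4]{Kh}, and the antitriangular Hankel matrix of a polynomial generating function occurs in \cite[Section 2.5]{Kh}. The saving comes from noticing that such special cases already settle the generic one. The closed formula for $\det H_{0,K-1}$ found in~\cite{Kh} is not part of the theorem, and we neither use nor reprove it. The proof of Theorem~\ref{thm_generic} applies unchanged over any integral domain containing $R_{M,N}$, such as $\kk[\beta_1,\dots,\beta_N,\gamma_1,\dots,\gamma_M]$.

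\end{document}
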